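\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Unique continuation in a characteristic wedge]
{A direct proof of unique continuation through transversal characteristic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of N.~Lerner's uniqueness theorem for a wave
operator in a wedge bounded by two characteristic hypersurfaces. An explicit quadratic
weight makes the quadratic form in Rellich's identity positive definite, and the theorem
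follows from one application of the divergence theorem.
\end{abstract}
\subjclass[2020]{35A02, 35B60, 35L10}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Uniqueness for ill-posed Cauchy problems with non-analytic coefficients is usually proved
by the method of T.~Carleman \cite{Ca}: the solution is multiplied by $e^{-\lambda\psi}$,
for a suitable weight $\psi$, and $\lambda$ is sent to infinity. L.~H\"ormander's theory of
pseudo-convexity \cite[Chapter 8]{Ho} gives general conditions on $\psi$ under which this
succeeds. These conditions ask for a certain quadratic form to be positive only on the
characteristic set of the conjugated operator. Much of the work in the general theory goes
into turning this partial positivity into an estimate.

\subsection{Characteristic wedges}
\subsubsection*{The Ionescu--Klainerman argument}
A.~D.~Ionescu and S.~Klainerman \cite[Theorem 1.1]{IK} showed that a solution of a linear
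wave equation in the region $\{|x|>1+|t|\}$ of Minkowski space is zero as soon as it is
zero on the boundary. Nothing is assumed about its derivatives there. They use a Carleman
estimate for compactly supported functions and a family of cutoffs concentrating at the
boundary. They also treat bifurcate horizons of smooth metrics in this way.

\subsubsection*{Lerner's argument}
N.~Lerner \cite{Le} obtained an invariant local statement, Theorem \ref{main} below, for
$C^1$ principal coefficients and $C^2$ hypersurfaces. His proof has four steps. He shows
that the extension of the solution by zero still satisfies a differential inequality. He
constructs a pseudo-convex hypersurface containing the edge of the wedge. He gets a
Carleman estimate from Theorems 8.3.1 and 8.6.3 of \cite{Ho}. Finally, as the extension
is not known to lie in $H^2$, he proves a commutator lemma for mollifiers, after which the
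usual cutoff argument applies.

\subsubsection*{Comments}
The proof below stays inside the wedge. It uses no extension, cutoff or mollifier, and it
quotes no Carleman estimate or result on pseudo-convexity. The point is that the corner
leaves much freedom in the choice of the Hessian of the weight. We use this freedom to make
the quadratic form in Rellich's identity positive in \emph{every} direction
(Lemma \ref{weight}). No characteristic set has then to be examined and no zeroth-order
multiplier is needed: the inequality $4ab\le(a+b)^2$ is enough.

This choice of weight is what we add, and the other ingredients are known. The identity
goes back to F.~Rellich \cite{Re}; for its use in Carleman estimates, see \cite{BV} and the
references there. Pointwise Carleman inequalities in divergence form and quadratic weights
are classical, see \cite{LRS} and also \cite{AY}. Rakesh and M.~Salo \cite{RS} prove the
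general pseudo-convex estimate with boundary terms, and use the fact that on a
characteristic boundary these terms contain only tangential derivatives. Formula
\eqref{flux} is an instance of that fact. Our coordinates $t,s$ are, up to a factor, the
functions $\psi_0,\psi_1$ of \cite{Le}, and the part $s-\mu t^2$ of our weight defines
Lerner's hypersurface. The weight of \cite{IK} is compared with ours in Remark \ref{why}.

\subsection{Statement of the result}
Let $\mathcal U\subset\R^n$ be open, $n\ge3$. Let $P$ be a second-order differential
operator on $\mathcal U$ with bounded measurable lower-order coefficients and principal
symbol $\ps{Q(x)\xi}{\xi}$. The matrix $Q$ is real, symmetric and of class $C^1$, with
$n-1$ positive eigenvalues and one negative eigenvalue.

Let $\phi_\pm\in C^2(\mathcal U;\R)$ be defining functions of two transversal hypersurfaces
$\Sigma_\pm=\{\phi_\pm=0\}$, and suppose that
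\begin{align}
\ps{Q\,d\phi_\pm}{d\phi_\pm}&=0\quad\text{on }\Sigma_\pm,\label{char}\\
\ps{Q\,d\phi_+}{d\phi_-}&>0\quad\text{on }\Sigma_+\cap\Sigma_-.\label{sign}
\end{align}
Put $\Omega=\{\phi_+>0,\ \phi_->0\}$. Its closure and boundary are taken in $\mathcal U$.

\begin{theorem}[{Lerner \cite[Theorem 1.2]{Le}}]\label{main}
Suppose that $u\in C^2(\overline\Omega)$ satisfies, for some constant $C$,
\begin{equation}\label{hyp}
|Pu|\le C\bigl(|\nabla u|+|u|\bigr)\ \text{ in }\Omega,
\qquad u=0\ \text{ on }\p\Omega .
\end{equation}
Then $u=0$ on a neighborhood of $\Sigma_+\cap\Sigma_-$ in $\overline\Omega$.
\end{theorem}

The function $u$ may be complex-valued. In that case a product $ab$ of two complex
quantities is to be read below as $\operatorname{Re}(a\bar b)$, which amounts to adding the
formulas for the real and imaginary parts.

\section{Proof of a pointwise inequality}
\subsection{Coordinates}
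Fix $x_0\in\Sigma_+\cap\Sigma_-$. It suffices to show that $u$ vanishes near $x_0$. Let
$\beta>0$ be the value at $x_0$ of the left-hand side of \eqref{sign}, and set
\[
t=\frac{\phi_--\phi_+}{\sqrt{2\beta}},\qquad s=\frac{\phi_-+\phi_+}{\sqrt{2\beta}}.
\]
By \eqref{char}, the covectors $dt(x_0)$ and $ds(x_0)$ are orthogonal for $Q(x_0)$, with
squares $-1$ and $1$. In view of its signature, $Q(x_0)$ is positive definite on their
orthogonal complement. Choose affine functions $y_3,\dots,y_n$, vanishing at $x_0$, whose
differentials form an orthonormal basis of that complement. Then $\kappa=(t,s,y)$ is a
$C^2$ chart centered at $x_0$.

In this chart $u$ is still $C^2$, the principal matrix
$(\kappa'Q\,{}^t\kappa')\circ\kappa^{-1}$ is still $C^1$, and the lower-order coefficients
are locally bounded. From now on we write $x=(t,s,y)$ and keep the letter $Q$ for the new
matrix. Near the origin we have
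\begin{equation}\label{normal}
\Omega=\{s>|t|\},\qquad \Sigma_\pm=\{s=\pm t\},\qquad Q(0)=\diag(-1,1,\dots,1).
\end{equation}
Terms of order at most one can be moved to the right-hand side of \eqref{hyp}. So in
$\Omega$, near the origin and with a new constant,
\begin{equation}\label{ineq}
|Lu|\le C\bigl(|\nabla u|+|u|\bigr),\qquad\text{where } Lu=\dv(Q\nabla u).
\end{equation}
We shall work in the convex set
\[
D=\{|x|<r,\ s>|t|\},
\]
with $r>0$ so small that all of the above holds for $|x|\le r$.

\subsection{Rellich's identity}
Given a smooth real function $\psi$, put
\[
X=Q\nabla\psi,\qquad q=\ps{Q\nabla\psi}{\nabla\psi}.
\]
Write $\p_X=\sum_kX_k\p_k$ and let $X'=(\p_lX_k)_{k,l}$ be the Jacobian matrix of $X$.
Since $Q$ is $C^1$, the matrix $M$ and the function $m$ defined by
\begin{equation}\label{Mm}
M=(\dv X)\,Q+\p_XQ-2X'Q,\qquad m=-\dv(qX)
\end{equation}
are continuous.

\begin{lemma}\label{rellich}
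For $w\in C^2(\overline D)$ and $\lambda\in\R$, set
\[
Aw=Lw+\lambda^2qw,\qquad
J=\bigl(\ps{Q\nabla w}{\nabla w}-\lambda^2q|w|^2\bigr)X-2(\p_Xw)\,Q\nabla w .
\]
Then $J$ is a $C^1$ vector field on $\overline D$, and
\begin{equation}\label{id}
\dv J=\ps{M\nabla w}{\nabla w}+\lambda^2m|w|^2-2(\p_Xw)(Aw).
\end{equation}
\end{lemma}

\begin{proof}
Add the following three instances of Leibniz' rule:
\begin{align*}
\dv\bigl(\ps{Q\nabla w}{\nabla w}X\bigr)
 &=\ps{((\dv X)Q+\p_XQ)\nabla w}{\nabla w}+2\ps{Q\nabla w}{\p_X\nabla w},\\
-\dv\bigl(2(\p_Xw)Q\nabla w\bigr)
 &=-2(\p_Xw)Lw-2\ps{X'Q\nabla w}{\nabla w}-2\ps{Q\nabla w}{\p_X\nabla w},\\
-\dv\bigl(\lambda^2q|w|^2X\bigr)
 &=\lambda^2m|w|^2-2(\p_Xw)\,\lambda^2qw.\qedhere
\end{align*}
\end{proof}

\subsection{Finding a weight}
\begin{lemma}\label{weight}
Let
\begin{equation}\label{psi}
\psi=s+|x|^2-\frac\mu2\,(2t^2+s^2).
\end{equation}
If $\mu$ is large enough and then $r$ is small enough, there is $c>0$ such that, on
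$\overline D$ and for all $\xi\in\R^n$,
\[
\ps{M\xi}{\xi}\ge2c|\xi|^2,\qquad m\ge 2c,\qquad \psi\ge|x|^2 .
\]
\end{lemma}

\begin{proof}
We compute at the origin, writing $O(1)$ for quantities bounded independently of $\mu$.
There $\nabla\psi=X=(0,1,0,\dots,0)$ and $q=1$, so the terms of \eqref{Mm} in which a
derivative falls on $Q$ are $O(1)$. From $\psi''=-\mu\diag(2,1,0,\dots,0)+O(1)$ and
\eqref{normal} we get
\begin{gather*}
X'=Q\psi''+O(1)=\mu\diag(2,-1,0,\dots,0)+O(1),\qquad \dv X=\mu+O(1),\\
\p_Xq=2\ps{\psi''X}{X}+O(1)=-2\mu+O(1).
\end{gather*}
As $m=-\p_Xq-q\dv X$, it follows that
\[
M(0)=\mu\diag(3,3,1,\dots,1)+O(1),\qquad m(0)=\mu+O(1).
\]
Fix $\mu>0$ so large that the form $\ps{M(0)\xi}{\xi}$ is positive definite and $m(0)>0$.
The first two inequalities then hold for small $r$, by continuity. If also $r\le2/(3\mu)$,
then $\frac\mu2(2t^2+s^2)\le\frac32\mu s^2\le s$ on $\overline D$, which gives the third.
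\end{proof}

\begin{rem}\label{why}
With $\gamma t^2$ in place of $2t^2$ in \eqref{psi}, the leading terms of $M(0)$ and $m(0)$
become $\mu\diag(\gamma+1,\gamma+1,\gamma-1,\dots,\gamma-1)$ and $\mu(3-\gamma)$. Thus any
$\gamma\in(1,3)$ would do. The weight $\log\bigl((s+\varepsilon)^2-t^2\bigr)$ underlying
\cite{IK} corresponds, to second order and after normalization, to the endpoint $\gamma=1$,
where the leading term of $M(0)$ does not control the $y$-derivatives.
\end{rem}

We now fix $\psi$, $r$ and $c$ as in Lemma \ref{weight}.

\begin{prop}\label{point}
Let $J$ be the vector field of Lemma \ref{rellich} for $w=e^{-\lambda\psi}u$. For all large
$\lambda$, we have $\dv J\ge c\lambda^2|w|^2$ in $D$.
\end{prop}

\begin{proof}
Put $E=|\nabla w|^2+\lambda^2|w|^2$. We have
\[
e^{-\lambda\psi}\nabla u=\nabla w+\lambda w\nabla\psi,\qquad
e^{-\lambda\psi}Lu=Aw+2\lambda\,\p_Xw+\lambda(\dv X)w .
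\]
So $4ab\le|a+b|^2$ and \eqref{ineq} give, with $C_1$ independent of $\lambda\ge1$,
\[
8\lambda\,(\p_Xw)(Aw)\le|Aw+2\lambda\,\p_Xw|^2\le C_1E .
\]
By \eqref{id} and Lemma \ref{weight}, $\dv J\ge\bigl(2c-C_1/(4\lambda)\bigr)E\ge cE$ for
large $\lambda$.
\end{proof}

\section{Proof of Theorem \ref{main}}
We integrate the inequality of Proposition \ref{point} over $D$. The boundary of $D$
consists of two flat faces, contained in $\Sigma_\pm\cap\p\Omega$, and a piece of the
sphere $|x|=r$. Let $\nu$ be the Euclidean outer unit normal.

On a flat face $w=0$, hence $\nabla w=(\p_\nu w)\nu$. The definition of $J$ gives
\begin{equation}\label{flux}
\ps{J}{\nu}=-|\p_\nu w|^2\,\ps{X}{\nu}\,\ps{Q\nu}{\nu},
\end{equation}
and this is zero by \eqref{char}.

On the spherical piece $\psi\ge r^2$. Since $u$ and $\nabla u$ are bounded on $\overline D$,
we have there $|J|\le C_2\lambda^2e^{-2\lambda r^2}$, with $C_2$ independent of
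$\lambda\ge1$. The divergence theorem therefore gives, for all large $\lambda$,
\[
c\lambda^2\int_De^{-2\lambda\psi}|u|^2\,dx\le\int_D\dv J\,dx
=\int_{\p D}\ps{J}{\nu}\,d\sigma\le C_2\,\sigma(\p D)\,\lambda^2e^{-2\lambda r^2}.
\]
Thus $\int_De^{2\lambda(r^2-\psi)}|u|^2\,dx$ stays bounded as $\lambda\to+\infty$, which
forces $u=0$ on $D\cap\{\psi<r^2\}$. As $\psi(0)=0$, the set $\{|x|<r,\ \psi<r^2\}$ is a
neighborhood of the origin, and $u$ vanishes on its intersection with $\overline\Omega$.
The point $x_0\in\Sigma_+\cap\Sigma_-$ was arbitrary, so the theorem is proved.\qed

\begin{rem}
Near the origin $\ps{X}{\nu}<0$ on both faces, and we only need \eqref{flux} to be
nonpositive. Hence \eqref{char} can be weakened to $\ps{Q\,d\phi_\pm}{d\phi_\pm}\le0$ on
$\Sigma_\pm$, with equality on $\Sigma_+\cap\Sigma_-$. The proof also applies unchanged to
vector-valued $u$, with products read as scalar products.
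\end{rem}

\end{document}
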